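\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\quot{/\!\!/}
\def\mal{\! \cdot \!}
\def\b#1{\overline{#1}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\Sph{{\mathbb S}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fz{{\mathfrak z}}
\def\fc{{\mathfrak c}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cZ{{\mathcal Z}}
\def\SL{{\rm SL}}
\def\Ad{{\rm Ad}}
\def\End{{\rm End}}
\def\vol{{\rm vol}}
\def\supp{{\rm supp}}
\def\pr{{\rm pr}}

\begin{document}

\title[A topological Hilbert-Mumford Criterion]
      {A topological Hilbert-Mumford Criterion}
\author{Claude}
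\date{Autonomous unpublished manuscript}

\subjclass{14L24, 22F05, 32M05, 51E24}

\begin{abstract}
Let a real or complex reductive group $G$ act continuously on a
locally compact space. Suppose that an open set is invariant under
the normalizer of a maximal split torus and has a compact quotient,
in a suitable sense, by this torus. We prove that the intersection
of its translates is open and has a compact quotient by $G$.
No algebraic structure, line bundle or moment map is needed.
In particular, Bia\l ynicki-Birula's conjecture on complete quotients
holds for all holomorphic actions on normal complex spaces.
The main step is to show that the parabolic subgroups
destabilizing a point form an acyclic set.
\end{abstract}

\maketitle

\section{Statement of the results}

Consider an action of a reductive group $G$ on a space $X$, and an
open set $U \subset X$ having a quotient by a maximal torus
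$T \subset G$. The largest $G$-invariant subset of $U$ is
$$ W(U) \; := \; \bigcap_{g \in G} g \mal U . $$
A theorem of Hilbert-Mumford type states that $W(U)$ is open and has
a quotient by $G$, and that this quotient is compact if the quotient
of $U$ is. The model is Mumford's numerical
criterion~\cite[Thm.~2.1]{MFK}, where $U$ consists of the
$T$-semistable points of an ample $G$-line bundle.

Many compact quotients do not come from line bundles,
see~\cite{BBSo}. A.~Bia\l ynicki-Birula conjectured that the
criterion persists for all good torus quotients of complete normal
varieties, provided that $U$ is maximal and invariant under the
normalizer of $T$, see~\cite[Conj.~12.1 and~12.2]{BB}.
Bia\l ynicki-Birula and J.~\'Swi\c{e}cicka obtained results for
$G = \SL_{2}$ in~\cite{BBSw2} and for $X = \PP^{n}$ in~\cite{BBSw3}.
J.~Hausen~\cite{Ha} proved openness and existence of the quotient
when $X$ is $\mathbb{Q}$-factorial and $U$ is maximal among the sets
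whose quotient embeds into a toric variety.
Recently, X.~Zhang~\cite{Zh} proved openness, existence and
completeness for all algebraic actions in characteristic zero.

Outside algebraic geometry, there are criteria for K\"ahler
manifolds and for real reductive groups, see e.g.~\cite{Mu}
and~\cite{HS}. They belong to the theory of moment maps, which
provides a convex function on every orbit. For an arbitrary compact
torus quotient no such function is given, and Zhang obtains
completeness from intersection theory on families of orbit closures.

We show that for compact quotients neither convexity nor algebraic
geometry is needed: {\em the criterion holds for continuous actions
on locally compact spaces}.

By a {\em real reductive group\/} we mean an open subgroup of the
Lie group of real points of a connected reductive $\RR$-group.
This includes the connected complex reductive groups.
We fix a Cartan decomposition $G = K \exp(\fp)$ and a maximal
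abelian subspace $\fa \subset \fp$, and we set $A := \exp(\fa)$.
In the complex case, $A$ is the noncompact factor of a maximal
torus $T$, and $N_{G}(A) = N_{G}(T)$.

An action is {\em cocompact\/} if some compact set meets every
orbit. We call an $A$-space {\em $A$-affine\/} if it admits a proper
continuous equivariant map to a finite dimensional diagonalizable
real $A$-module. This condition replaces the affineness of a good
quotient map. It holds automatically if $A$ acts properly and
cocompactly, see Section~\ref{sec4}. In Section~\ref{sec6} we prove:

\begin{theorem}\label{maintheorem}
Let a real reductive group $G$ act continuously on a locally compact
Hausdorff space $X$. Let $U \subset X$ be an $N_{G}(A)$-invariant
open subset which is $A$-affine and on which $A$ acts cocompactly.
Then:
\begin{enumerate}
\item $W(U)$ is the intersection of the sets $k \mal U$, $k \in K$.
  In particular, it is open.
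\item If $x \in W(U)$, $\xi \in \fa$, and $\exp(t\xi) \mal x$
  converges in $U$ for $t \to \infty$, then the limit belongs to
  $W(U)$.
\item $G$ acts cocompactly on $W(U)$.
\item If $A$ acts properly on $U$, then $G$ acts properly on $W(U)$,
  so that $W(U)/G$ is a compact Hausdorff space.
\end{enumerate}
\end{theorem}

The main assertion is~(iii). It fails without invariance under the
normalizer. For example, let $\SL_{2}(\CC)$ act on the space
$\PP^{n}$ of binary forms $\sum a_{i}x^{i}y^{n-i}$, where $n \ge 4$,
and define $U$ by $(a_{0},a_{1}) \ne 0$ and
$(a_{2}, \ldots, a_{n}) \ne 0$. Then $A$ acts properly and
cocompactly on $U$, but $W(U)$ consists of the square free forms.

For a holomorphic action of a complex reductive group $G$, the
counterpart of a good quotient is the {\em analytic Hilbert
quotient}, also called semistable quotient. This is an invariant
locally Stein map $\pi \colon X \to X \quot G$ onto a Hausdorff
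complex space with structure sheaf $(\pi_{*}\mathcal{O}_{X})^{G}$,
see~\cite{HMP}. Theorem~\ref{maintheorem} yields the complex
analytic form of Bia\l ynicki-Birula's conjecture on complete
quotients:

\begin{corollary}\label{analyticcase}
Let a connected complex reductive group $G$ with maximal torus $T$
act holomorphically on a normal complex space $X$.
Let $U \subset X$ be an $N_{G}(T)$-invariant open subset with a
compact analytic Hilbert quotient $U \to U \quot T$.
Then $W(U)$ is open, it is saturated with respect to this map, and
it has a compact analytic Hilbert quotient
$W(U) \to W(U) \quot G$.
\end{corollary}

Here $X$ need not be K\"ahler, the action need not be meromorphic,
and $X \setminus U$ need not be analytic. For normal complex
varieties, the corollary and the reduction theorem of~\cite{BBSw1}
give a new proof of the case of Zhang's theorem in which
$U \quot T$ is complete. We do not treat maximal sets $U$ with
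noncompact quotient.

In the classical theory, an unstable point has a canonical
destabilizing parabolic subgroup~\cite{Ke}. The proof of
Theorem~\ref{maintheorem} rests on a substitute for this fact.
Call a parabolic subgroup $P \subset G$ {\em destabilizing\/} for
$z \in X$ if $P \mal z$ does not meet $g \mal U$, where $g \in G$ is
any element with $gAg^{-1} \subset P$. The proper parabolic subgroups
correspond to the simplices of the sphere at infinity of the
symmetric space of $[G,G]$. Thus the destabilizing ones span a
subcomplex $\cK(z)$ of the barycentric subdivision. We give $\cK(z)$
the topology induced from the sphere.

\begin{theorem}\label{acyclic}
In the setting of Theorem~\ref{maintheorem}, let $A$ act properly on
$U$, and let $z \in G \mal U$ be a boundary point of $W(U)$.
Then $\cK(z)$ is nonempty and compact, and it has the \v{C}ech
cohomology of a point. If $G$ has compact centre, then every boundary
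point of $W(U)$ belongs to $G \mal U$.
\end{theorem}

Acyclicity allows a degree argument. If an orbit in $W(U)$ stayed
close to the boundary, its destabilizing directions would form a
nowhere vanishing multivalued vector field on the symmetric space,
pointing inwards at infinity. In Section~\ref{sec6} we rule this out
by means of the Vietoris-Begle theorem, in the spirit of~\cite{EM}.

\section{Background on real reductive groups}\label{sec2}

We fix notation and list the structure theory to be used,
see~\cite[Chap.~VII]{Kn}. Let $M := Z_{K}(A)$, so that
$Z_{G}(A) = MA$ and $N_{G}(A) = N_{K}(A)A$. Let
$\Phi \subset \fa^{*}$ be the set of indivisible restricted roots,
and let $N_{\alpha} := \exp(\fg_{\alpha} \oplus \fg_{2\alpha})$ for
$\alpha \in \Phi$. On $\fa$ we use a Euclidean norm $|\xi|$ invariant
under the Weyl group, and the seminorm
$$ \Vert \xi \Vert \; := \; \max_{\alpha \in \Phi} |\alpha(\xi)|, $$
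which is zero if $\Phi$ is empty. Its kernel is denoted by $\fz$.
The group $\exp(\fz)$ is a central direct factor of $G$.

Each $\xi \in \fa$ defines a parabolic subgroup
$P_{\xi} = N_{\xi}L_{\xi}$. Here $L_{\xi}$ is the centralizer of
$\xi$, and $N_{\xi}$ is generated by the $N_{\alpha}$ with
$\alpha(\xi) > 0$. The group $L_{\xi}$ is real reductive, with
maximal compact subgroup $K \cap L_{\xi}$ and with the same $A$.
The group $M$ meets all components of $G$ and of $L_{\xi}$.
If $B$ and $B'$ are minimal parabolic subgroups containing $A$, then
$B \cap L_{\xi}$ is a minimal parabolic subgroup of $L_{\xi}$, and
$$ G \; = \; KAK \; = \; N_{\xi}L_{\xi}K \; = \; B'N_{K}(A)B . $$

By a {\em cone\/} we mean an intersection $\Xi \subset \fa$ of half
spaces $\{\alpha \ge 0\}$, $\alpha \in \Phi$. We set
$$ \Phi(\Xi) \; := \;
   \{\alpha \in \Phi; \; \alpha \ge 0 \text{ on } \Xi\} . $$
The groups $MA$ and $N_{\alpha}$, $\alpha \in \Phi(\Xi)$, generate a
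closed subgroup $G_{\Xi} \subset G$, whose Lie algebra is the sum of
their Lie algebras. Smaller cones have larger groups.

A {\em face\/} is a cone on which no root changes sign. For a face
$\tau$ we write $P_{\tau} := G_{\tau}$; this equals $P_{\xi}$ for
$\xi$ in the relative interior $\tau^{\circ}$. The smallest face is
$\fz$, and $P_{\fz} = G$. The maximal faces are the closed Weyl
chambers.

A sequence $\xi_{j} \in \fa$ has {\em type\/} $\tau$, where $\tau$ is
a face, if $\alpha(\xi_{j})$ tends to $+\infty$ for the roots
positive on $\tau^{\circ}$ and stays bounded for the roots vanishing
on $\tau$. Every sequence has a subsequence of some type: pass to a
subsequence in one chamber and consider the simple roots of that
chamber.

Now assume $\Phi \ne \emptyset$. Let $\fp' := \fp \cap [\fg,\fg]$ and
$\fa' := \fa \cap \fp'$. The rays in $\fp'$ form a sphere $\Sph$ of
positive dimension. This is the sphere at infinity of the symmetric
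space of $[G,G]$. Hence the $K$-action on $\Sph$ extends to a
continuous $G$-action, and the ray $[\xi]$ through
$0 \ne \xi \in \fa'$ has stabilizer $P_{\xi}$. We write $\Sph(\Xi)$
for the set of rays in $\Xi \cap \fa'$. The sets $g \mal \Sph(\tau)$
are the simplices of the spherical building of $G$.

Fix a chamber $\sigma_{0}$ with simple roots $\alpha_{i}$. Every
$v \in \Sph$ can be written as $k \mal [\xi]$ with $k \in K$,
$\xi \in \sigma_{0} \cap \fa'$ and $\max \alpha_{i}(\xi) = 1$.
Let $\tau$ be the face of $\sigma_{0}$ cut out by those $\alpha_{i}$
for which $\alpha_{i}(\xi) < 1$, and set
$$ P(v) \; := \; kP_{\tau}k^{-1} . $$
Since $P_{\xi} \subset P_{\tau}$, this is well defined and
$G$-equivariant. As the barycentre of a simplex we take its interior
point for which all $\alpha_{i}(\xi)$ are $0$ or $1$. Then $P(v)$ is
the largest member of the chain of parabolic subgroups whose open
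barycentric simplex contains $v$. So, if a set $\Lambda$ of proper
parabolic subgroups contains with each member all smaller parabolic
subgroups, the subcomplex spanned by $\Lambda$ is
\begin{equation}\label{span}
\{v \in \Sph; \; P(v) \in \Lambda\}.
\end{equation}

Cohomology means \v{C}ech cohomology with integer coefficients,
see~\cite{Br}. A compact space is {\em acyclic\/} if it is nonempty
and has the cohomology of a point.

\section{Openness and saturation}\label{sec3}

In this section, $U \subset X$ is as in Theorem~\ref{maintheorem}.
Let $\iota \colon U \to E$ be a proper equivariant map to a
diagonalizable $A$-module, and choose a Euclidean norm on $E$ for
which the weight spaces are orthogonal. The sets
$$ U_{c} \; := \; \{u \in U; \; |\iota(u)| \le c\} $$
are compact. Since $|\iota(\exp(t\xi) \mal u)|^{2}$ is convex in $t$,
we have
\begin{equation}\label{convex}
u, \; \exp(\xi) \mal u \in U_{c}
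\quad \Longrightarrow \quad
\exp(t\xi) \mal u \in U_{c} \text{ for } 0 \le t \le 1 .
\end{equation}

The first lemma is a topological counterpart of Zhang's Borel
envelope~\cite[Sec.~3]{Zh}. As there, the proof uses the contraction
of unipotent subgroups.

\begin{lemma}\label{envelope}
Let $y \in X \setminus U$, and let $g_{j} \to 1$ be a sequence in $G$
with $g_{j} \mal y \in U$. Then there is a
$\zeta \in \fa \setminus \fz$ such that $N_{-\zeta} \mal y$ does not
meet $U$.
\end{lemma}

\begin{proof}
By cocompactness, there are $\xi_{j} \in \fa$ such that the points
$u_{j} := \exp(\xi_{j})g_{j} \mal y$ lie in a compact subset of $U$.
We have
$$ \exp(\xi_{j}) \mal y \; = \;
   \bigl(\exp(\xi_{j})g_{j}^{-1}\exp(-\xi_{j})\bigr) \mal u_{j}. $$
If $\Vert \xi_{j} \Vert$ were bounded along a subsequence, the
element in brackets would tend to $1$ along it, and $y$ would lie in
$U$. Thus $\Vert \xi_{j} \Vert \to \infty$. We may assume that
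$\xi_{j}/\Vert \xi_{j} \Vert$ converges modulo $\fz$ to some
$\zeta \notin \fz$.

Suppose $n \mal y \in U$ for some $n \in N_{-\zeta}$. The points
$y_{j} := ng_{j} \mal y$ converge to $n \mal y$, and
$\exp(\xi_{j})n\exp(-\xi_{j})$ tends to $1$. Hence there is a $c$
such that $y_{j}$ and $\exp(\xi_{j}) \mal y_{j}$ lie in $U_{c}$ for
large $j$. Choose an open neighbourhood $O$ of $1 \in G$ with
$O \mal U_{c} \subset U$, and then $s > 0$ with
$\exp(s\zeta)n^{-1}\exp(-s\zeta) \in O$. Set
$a_{j} := \exp(s\xi_{j}/\Vert \xi_{j} \Vert)$. For large $j$,
property~(\ref{convex}) gives $a_{j} \mal y_{j} \in U_{c}$, and
therefore
$$ a_{j} \mal y \; = \;
   (a_{j}g_{j}^{-1}n^{-1}a_{j}^{-1}) \, a_{j} \mal y_{j}
   \; \in \; O \mal U_{c} \; \subset \; U . $$
This contradicts $y \notin U$.
\end{proof}

\begin{proposition}\label{openness}
Let $x \in X$. Suppose that $K \mal x \subset U$, or that
$B \mal x \subset U$ for a minimal parabolic subgroup $B \supset A$.
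Then $x \in W(U)$.
\end{proposition}

\begin{proof}
We use induction on $\dim G$. The set $\Omega$ of all $g \in G$ with
$g \mal x \in U$ is open. It contains $M$, and so it meets every
component of $G$. Thus it suffices to show that $\Omega$ is closed.
Suppose that $g \in \b{\Omega} \setminus \Omega$.
Lemma~\ref{envelope} provides a $\zeta \notin \fz$ such that
$N_{-\zeta}g \mal x$ misses $U$. The induction hypothesis applies to
$L := L_{\zeta}$.

In the first case, write $g = nlk$ with $n \in N_{-\zeta}$,
$l \in L$ and $k \in K$. The orbit of $k \mal x$ under $K \cap L$
lies in $U$. Hence $n^{-1}g \mal x = lk \mal x$ lies in $U$, a
contradiction.

In the second case, write $g = nlwb$ with $n \in N_{-\zeta}$,
$l \in L$, $w \in N_{K}(A)$ and $b \in B$. The orbit of $wb \mal x$
under $wBw^{-1} \cap L$ is contained in $wB \mal x \subset U$.
Again we obtain $n^{-1}g \mal x \in U$.
\end{proof}

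For a vector $e$ of a diagonalizable $A$-module, let
$\supp(e) \subset \fa^{*}$ be the set of weights $\nu$ for which the
component $e_{\nu}$ is nonzero. For $u \in U$ set
$$ \fc(u) \; := \; \{\xi \in \fa; \;
   \nu(\xi) \le 0 \text{ for all } \nu \in \supp(\iota(u))\}. $$
Since $\iota$ is proper, $\xi$ lies in $\fc(u)$ if and only if the
points $\exp(t\xi) \mal u$, $t \ge 0$, stay in a compact subset
of~$U$.

\begin{proposition}\label{saturation}
Let $x \in W(U)$ and $\xi \in \fa$. If $\exp(t\xi) \mal x$ converges
to $z \in U$ for $t \to \infty$, then $z \in W(U)$.
\end{proposition}

\begin{proof}
For $l \in L_{\xi}$, the points $\exp(t\xi)l \mal x$ converge to
$l \mal z$. Hence $l \mal z \in U$ is equivalent to
$\xi \in \fc(l \mal x)$. The former condition is open in $l$, and the
latter is closed. Both hold for $l \in M$, and thus
$L_{\xi} \mal z \subset U$.

The point $z$ is fixed by $\exp(\RR\xi)$. So, for $n \in N_{-\xi}$,
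the points $\exp(t\xi)nl \mal z$ converge to $l \mal z \in U$. This
implies $P_{-\xi} \mal z \subset U$, and Proposition~\ref{openness}
applies.
\end{proof}

\section{Markings}\label{sec4}

In this section and the next one, $U \subset X$ is an
$N_{G}(A)$-invariant open set on which $A$ acts properly and
cocompactly. Choose an $N_{K}(A)$-invariant continuous function
$\varphi \ge 0$ on $U$ which has compact support and does not vanish
identically on any $A$-orbit. Set
$$ \mu \colon U \to \fa, \qquad
   \mu(u) \; := \;
   \frac{\int_{\fa} \xi \, \varphi(\exp(-\xi) \mal u) \, d\xi}
        {\int_{\fa} \varphi(\exp(-\xi) \mal u) \, d\xi} . $$
Since the action is proper, $\mu$ is well defined and continuous.
It is $N_{K}(A)$-equivariant and satisfies
$\mu(\exp(\xi) \mal u) = \mu(u) + \xi$. By cocompactness, $\mu$ is a
proper map. In particular, $U$ is $A$-affine: use the functions
$e^{\pm\chi(\mu)}$, where $\chi$ runs through a basis of $\fa^{*}$.

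\begin{definition}
The {\em marking\/} defined by a point $x \in W(U)$ is the continuous
map
$$ m_{x} \colon G \to \fa, \qquad g \mapsto \mu(g^{-1} \mal x). $$
Let $\Xi$ be a cone and $R > 0$. We say that $g \in G$ is
{\em $(\Xi,R)$-adapted\/} for a marking $m$ if $\alpha(m(g)) > -R$
holds for all $\alpha \in \Phi(\Xi)$.
\end{definition}

Geometrically, $m$ marks the point $g\exp(m(g))K$ on the maximal flat
$gAK$ of $G/K$. Every left translate $h \mapsto m(gh)$ of a marking
is a marking, and we have
\begin{equation}\label{equivariance}
m(g\exp(\xi)) = m(g) - \xi,
\qquad
m(gw) = \Ad(w)^{-1}m(g) \quad \text{for } w \in N_{K}(A).
\end{equation}
All constants and neighbourhoods in the following statements are
independent of the marking $m$ and of $g \in G$.

\begin{lemma}\label{tame}
\begin{enumerate}
\item For any cone $\Xi$ and $R, \varepsilon > 0$ there is a
  neighbourhood $O$ of $1$ in $G_{\Xi}$ such that
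  $|m(gh) - m(g)| \le \varepsilon$ whenever $h \in O$ and $g$ is
  $(\Xi,R)$-adapted.
\item For any $u \in N_{\alpha}$ there is an $R$ such that
  $\alpha(m(g)) \ge R$ implies $|m(gu) - m(g)| \le 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $a := \exp(m(g))$. Then $y := a^{-1}g^{-1} \mal x$ lies in the
compact set $\mu^{-1}(0)$, and
$$ m(gh) - m(g) \; = \; \mu(a^{-1}h^{-1}a \mal y). $$
So this difference is uniformly small as soon as $a^{-1}ha$ is close
to $1$. In~(i), the eigenvalues of $\Ad(a^{-1})$ on the Lie algebra
of $G_{\Xi}$ are at most $e^{2R}$. In~(ii), its eigenvalues on the
Lie algebra of $N_{\alpha}$ are at most $e^{-R}$.
\end{proof}

Until the end of this section, limits of sequences are taken along a
fixed nonprincipal ultrafilter on $\NN$, and a sequence is called
bounded if it is bounded on a member of this ultrafilter. The next
lemma is where the Weyl group symmetry enters.

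\begin{lemma}\label{rankone}
Let $m_{j}$ be a sequence of markings, let $\alpha \in \Phi$, and set
$a(g) := \lim \alpha(m_{j}(g)) \in [-\infty,\infty]$.
\begin{enumerate}
\item There is at most one $u \in N_{\alpha}$ with $a(u) = -\infty$.
\item If $u \in N_{\alpha}$ and $a(1), a(u) > -\infty$, then
  $m_{j}(u) - m_{j}(1)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H := G_{\ker \alpha}$ has semisimple real rank one, and
$B_{\alpha} := MAN_{\alpha}$ is a minimal parabolic subgroup of $H$.
Let $s \in N_{K}(A) \cap H$ represent the reflection in $\alpha$.
The space $H/B_{\alpha}$ is a sphere of positive dimension on which
$H$ acts doubly transitively. The map
$h \mapsto \{hB_{\alpha}, hsB_{\alpha}\}$ identifies $H/N_{H}(A)$
with the space of unordered pairs of distinct points of this sphere.

Call $hB_{\alpha}$ {\em attractive\/} if $a(h) = +\infty$. By
(\ref{equivariance}) and~\ref{tame}~(ii), this depends only on the
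coset. We have $a(hs) = -a(h)$. Thus, by double transitivity, there
is at most one attractive point. The equation $a(u) = -\infty$ says
that $usB_{\alpha}$ is attractive. The points $usB_{\alpha}$,
$u \in N_{\alpha}$, are pairwise distinct, and (i) follows.

If $a(1)$ or $a(u)$ equals $+\infty$, then (ii) follows
from~\ref{tame}~(ii). Otherwise $1$ and $u$ lie in the set
$H' \subset H$ on which $a$ is finite. Call $h, h' \in H'$ equivalent
if $m_{j}(h) - m_{j}(h')$ is bounded. The classes are open
by~\ref{tame}~(i). They are invariant under right multiplication by
$N_{H}(A)$, because
$m_{j}(hs) - m_{j}(h) = -\alpha(m_{j}(h))\alpha^{\vee}$.
Now $H'/N_{H}(A)$ consists of the pairs containing no attractive
point. The space of unordered pairs of distinct points is connected
both for a sphere of positive dimension and for such a sphere with
one point removed. So there is only one class.
\end{proof}

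The following proposition takes the place of the generic point of
$G_{\Xi}$ in an algebraic argument. It says that a marking has a
generic value on $G_{\Xi}$, which lies close to $\Xi$ and is unique
up to a bounded error.

\begin{proposition}\label{generic}
Let $\Xi$ be a cone.
\begin{enumerate}
\item For every nonempty open $Q \subset G_{\Xi}$ there is an $R$
  such that each marking has a $(\Xi,R)$-adapted element in $Q$.
\item For every compact $Q \subset G_{\Xi}$ and every $R$ there is an
  $R'$ such that $|m(h) - m(h')| \le R'$ holds whenever
  $h,h' \in Q$ are $(\Xi,R)$-adapted for a marking $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
In~(i) we may assume that $Q$ is relatively compact. Take a right
Haar measure on $G_{\Xi}$, a compact neighbourhood $O$ of
$1 \in G_{\Xi}$, and an integer $k$ with
$$ k \, \vol(Q) \; > \; |\Phi| \, \vol(QO). $$
For $\alpha \in \Phi(\Xi)$ choose distinct
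$u_{1}, \ldots, u_{k} \in N_{\alpha} \cap O$. If $R$ is large, then
for $i \ne l$ no marking $m$ satisfies both
$$ \alpha(m(1)) \le -R, \qquad \alpha(m(u_{i}u_{l}^{-1})) \le -R, $$
because a sequence of counterexamples would
contradict~\ref{rankone}~(i). Fix an $R$ which works for all
$\alpha \in \Phi(\Xi)$. Given a marking $m$, let $Q_{\alpha}$ be the
set of $h \in Q$ with $\alpha(m(h)) \le -R$. Applying the above to
the left translates of $m$, we see that the sets $Q_{\alpha}u_{i}$
are pairwise disjoint. Hence $k \, \vol(Q_{\alpha}) \le \vol(QO)$,
and the sets $Q_{\alpha}$ cannot cover $Q$.

Suppose that (ii) fails. Then there are markings $m_{j}$ and
$(\Xi,R)$-adapted $h_{j}, h_{j}' \in Q$ with
$|m_{j}(h_{j}) - m_{j}(h_{j}')| \to \infty$. Consider
$$ \Omega \; := \; \{g \in G_{\Xi}; \;
   m_{j}(g) - m_{j}(h_{j}) \text{ is bounded}\}. $$
For $g \in \Omega$ and $\alpha \in \Phi(\Xi)$ we have
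$\lim \alpha(m_{j}(g)) > -\infty$. By~\ref{tame}~(i), the set
$\Omega$ is open and contains $\lim h_{j}$. It is invariant under
right multiplication by $MA$. For $g \in \Omega$ and
$\alpha \in \Phi(\Xi)$, Lemma~\ref{rankone} shows that $\Omega$
contains all points of $gN_{\alpha}$ except at most one.
Consequently, $\b{\Omega}$ is invariant under right multiplication by
all generators of $G_{\Xi}$, and so $\Omega$ is dense.
The set $\Omega'$ defined by the $h_{j}'$ is open and dense as well.
But $\Omega$ and $\Omega'$ are disjoint, a contradiction.
\end{proof}

\section{Destabilizing parabolic subgroups}\label{sec5}

We keep the setting of Section~\ref{sec4} and assume
$\Phi \ne \emptyset$. To a marking $m$ we associate the function
$$ f_{m} \colon G \to [0,1], \qquad
   g \mapsto (1 + \Vert m(g) \Vert)^{-1}. $$
These functions are equicontinuous. Indeed, let $\varepsilon > 0$.
By~\ref{tame}~(i) for $\Xi = \fz$, there is a symmetric neighbourhood
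$O$ of $1 \in G$ such that for $h \in O$ either $f_{m}(g)$ and
$f_{m}(gh)$ are both at most $\varepsilon$, or
$\Vert m(gh) - m(g) \Vert \le \varepsilon$.

Hence the closure $\cF$ of the set of all $f_{m}$ under locally
uniform convergence is compact and metrizable. The group $G$ acts
continuously on $\cF$ by left translation. By~(\ref{equivariance}),
the zero set of each $f \in \cF$ is invariant under right
multiplication by $N_{G}(A)$. So the following definition depends
only on the parabolic subgroup in question:

\begin{definition}\label{destab}
The subgroup $gP_{\tau}g^{-1}$ is {\em destabilizing\/} for
$f \in \cF$ if $f$ vanishes on $gP_{\tau}$. A face $\tau$ is
destabilizing if $P_{\tau}$ is. We set
$$ \cK(f) \; := \;
   \{v \in \Sph; \; P(v) \text{ is destabilizing for } f\}. $$
\end{definition}

A parabolic subgroup contained in a destabilizing one is
destabilizing. The group $G$ itself is never destabilizing: by
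\ref{generic}~(i) for $\Xi = \fz$, no $f \in \cF$ vanishes
identically. By~(\ref{span}), the set $\cK(f)$ is the complex spanned
by the destabilizing subgroups.

\begin{lemma}\label{closed}
The set $\cK := \{(f,v); \; v \in \cK(f)\}$ is closed in
$\cF \times \Sph$.
\end{lemma}

\begin{proof}
Let $(f_{j},v_{j}) \in \cK$ converge to $(f,v)$. Write
$v_{j} = k_{j} \mal [\xi_{j}]$ as in the definition of $P(v_{j})$. We
may assume that $k_{j} \to k$, that $\xi_{j} \to \xi$, and that
$P(v_{j}) = k_{j}P_{\tau}k_{j}^{-1}$ for a fixed face $\tau$ of
$\sigma_{0}$. Then $f$ vanishes on $kP_{\tau}$. A simple root having
value $1$ on all $\xi_{j}$ has value $1$ on $\xi$. Therefore
$P(v) \subset kP_{\tau}k^{-1}$.
\end{proof}

In the next two lemmas, $m_{j}$ is a sequence of markings such that
$f_{m_{j}}$ converges to a given $f \in \cF$.

\begin{lemma}\label{type}
Let $g_{j} \to g$, and let $m_{j}(g_{j})$ have type $\tau \ne \fz$.
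Then $f$ vanishes on $gP_{\tau}$. In particular, $\cK(f)$ is nonempty
if and only if $f$ has a zero.
\end{lemma}

\begin{proof}
Let $Q \subset P_{\tau}$ be nonempty, open and relatively compact.
For large $R$, each $g_{j}$ is $(\tau,R)$-adapted for $m_{j}$, and
by~\ref{generic}~(i) so is $g_{j}h_{j}$ for some $h_{j} \in Q$.
By~\ref{generic}~(ii), the difference
$m_{j}(g_{j}h_{j}) - m_{j}(g_{j})$ is bounded. Hence
$\Vert m_{j}(g_{j}h_{j}) \Vert \to \infty$, and $f$ has a zero in
$g\b{Q}$. Since $Q$ is arbitrary, $f$ vanishes on $gP_{\tau}$.

If $f(g) = 0$, then a subsequence of $m_{j}(g)$ has a type different
from $\fz$. This gives the last assertion.
\end{proof}

We come to the key property of the destabilizing faces. It is a
combinatorial form of convexity.

\begin{lemma}\label{elimination}
Let a cone $\Xi$ contain destabilizing faces $\tau_{+}$ and
$\tau_{-}$, and let $\alpha \in \Phi$ be positive on
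$\tau_{+}^{\circ}$ and negative on $\tau_{-}^{\circ}$. Then
$\Xi \cap \ker \alpha$ contains a destabilizing face.
\end{lemma}

\begin{proof}
Assume the contrary. There are only finitely many faces. So there is
a compact neighbourhood $O$ of $1 \in G$ with the following property:
if $f$ vanishes on $gP_{\tau}$ for some $g \in O$, then $\tau$ is
destabilizing.

Choose connected open neighbourhoods $D_{\pm}$ of $1$ in
$P_{\tau_{\pm}}$ and an open neighbourhood $Q$ of $1$ in $G_{\Xi}$
such that the connected set $D := D_{+} \cup D_{-}$ satisfies
$DQ \subset O$. Since $G_{\Xi}$ is contained in both groups
$P_{\tau_{\pm}}$, the function $f$ vanishes on the closure of $DQ$.

Fix an $R$ for which~\ref{generic}~(i) holds for each of the pairs
$(\Xi,Q)$, $(\tau_{+},D_{+})$ and $(\tau_{-},D_{-})$. Set
$$ S_{j} \; := \; \{(d,h) \in D \times Q; \;
   dh \text{ is } (\Xi,R)\text{-adapted for } m_{j}\}. $$
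This set is open in $D \times Q$ and projects onto $D$.
By~\ref{generic}~(ii), there is a constant $c > R$, independent of
$j$, such that
\begin{equation}\label{oscillation}
|\alpha(m_{j}(dh)) - \alpha(m_{j}(dh'))| \; \le \; c
\qquad \text{for all } (d,h), (d,h') \in S_{j}.
\end{equation}

We claim that $|\alpha(m_{j}(dh))| > c$ holds on $S_{j}$ for large
$j$. Otherwise, after passing to a subsequence, we find
$(d_{j},h_{j}) \in S_{j}$ such that $g_{j} := d_{j}h_{j}$ converges
to some $g \in O$, the values $\alpha(m_{j}(g_{j}))$ are bounded, and
$m_{j}(g_{j})$ has some type $\tau$. Then
$\tau \subset \Xi \cap \ker \alpha$. Moreover, $\tau \ne \fz$,
because $f(g) = 0$. By Lemma~\ref{type} and the choice of $O$, the
face $\tau$ is destabilizing, contrary to our assumption.

Fix a large $j$. By the claim and~(\ref{oscillation}), the sign of
$\alpha(m_{j}(dh))$ on $S_{j}$ depends only on $d$. It is a locally
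constant function of $d \in D$, and hence it is constant.
On the other hand, there are $(\tau_{\pm},R)$-adapted elements
$d_{\pm} \in D_{\pm}$. The set $\Phi(\tau_{\pm})$ contains
$\Phi(\Xi)$ and $\pm\alpha$. Thus $(d_{\pm},1) \in S_{j}$ and
$\pm\alpha(m_{j}(d_{\pm})) > -c$. So the sign is positive at $d_{+}$
and negative at $d_{-}$, a contradiction.
\end{proof}

Lemma~\ref{elimination} is a form of the strong elimination axiom for
complexes of oriented matroids. The next proof is the usual argument
for the contractibility of such complexes, compare~\cite{BCK}.

\begin{lemma}\label{cones}
If a cone $\Xi$ contains a destabilizing face, then
$\cK_{\Xi} := \cK(f) \cap \Sph(\Xi)$ is acyclic.
\end{lemma}

\begin{proof}
The space $\cK_{\Xi}$ is the order complex of the finite set of
destabilizing faces contained in $\Xi$. We use induction on the
number of faces in $\Xi$. If $\Xi$ is a face, then it is itself
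destabilizing, and the order complex is contractible.

Otherwise some root $\alpha$ changes sign on $\Xi$. Let $\Xi_{+}$,
$\Xi_{-}$ and $\Xi_{0}$ be the subcones given by $\alpha \ge 0$,
$\alpha \le 0$ and $\alpha = 0$. If all destabilizing faces of $\Xi$
lie in $\Xi_{+}$, or all lie in $\Xi_{-}$, the induction hypothesis
applies directly. If not, Lemma~\ref{elimination} shows that each of
the three subcones contains a destabilizing face. Then $\cK_{\Xi}$ is
the union of two acyclic subcomplexes with acyclic intersection.
\end{proof}

To pass from one apartment to the whole sphere, we use the Bruhat
filtration of the topological building, compare~\cite{Mi}.

\begin{proposition}\label{global}
If $f \in \cF$ has a zero, then $\cK(f)$ is acyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{type}, some minimal parabolic subgroup is
destabilizing. After translating $f$, we may assume that this is
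$B := P_{\sigma_{0}}$. Number the chambers
$\sigma_{i} = w_{i}\sigma_{0}$ of $\fa$ such that the length of
$w_{i}$ is nondecreasing. Let $\partial_{i} \subset \sigma_{i}$ be
the union of the facets whose walls separate $\sigma_{i}$ from
$\sigma_{0}$, and let $C_{i} := Bw_{i}B/B$. The union
$C_{0} \cup \ldots \cup C_{i}$ is closed in $G/B$. Hence
$$ \Sph_{i} \; := \; \bigcup_{l \le i} B \mal \Sph(\sigma_{l}),
   \qquad
   \cK_{i} \; := \; \cK(f) \cap \Sph_{i} $$
are compact. The last $\cK_{i}$ equals $\cK(f)$, and $\cK_{0}$ is
acyclic by Lemma~\ref{cones}. So it suffices to show that
$\cK_{i} \setminus \cK_{i-1}$ has no compactly supported cohomology
for $i \ge 1$.

Among the chambers of a building containing a given simplex, exactly
one is closest to $\sigma_{0}$. For $b \in B$ and
$v \in \Sph(\sigma_{i})$, the chamber $b \mal \Sph(\sigma_{i})$ is
the closest one containing $b \mal v$ if and only if
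$v \notin \Sph(\partial_{i})$. Thus each point of
$\Sph_{i} \setminus \Sph_{i-1}$ lies in exactly one chamber of
$C_{0} \cup \ldots \cup C_{i}$. This defines a map
$$ q \colon \Sph_{i} \setminus \Sph_{i-1} \to C_{i},
   \qquad
   q^{-1}(bw_{i}B) \; = \;
   b \mal (\Sph(\sigma_{i}) \setminus \Sph(\partial_{i})). $$
It is continuous, because it has a closed graph as a map to the
compact space $C_{0} \cup \ldots \cup C_{i}$.

By the Leray spectral sequence with compact supports, it is enough to
show that the intersection of $\cK(f)$ with each fibre of $q$ has no
compactly supported cohomology. If we translate $f$ by an element of
$B$, then $B$ remains destabilizing. So we need only treat the fibre
over $w_{i}B$, that is, we have to prove
$$ H^{*}\bigl(\cK_{\sigma_{i}}, \,
   \cK(f) \cap \Sph(\partial_{i})\bigr) \; = \; 0 . $$

Let $J$ be the nonempty set of those simple roots of $\sigma_{i}$
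which are negative on $\sigma_{0}^{\circ}$. Let $\Xi$ be the cone on
which the other simple roots of $\sigma_{i}$ are nonnegative, and set
$\Xi_{\gamma} := \Xi \cap \{\gamma \le 0\}$ for $\gamma \in J$. Then
$$ \Xi \; = \; \sigma_{i} \cup \bigcup_{\gamma \in J} \Xi_{\gamma},
   \qquad
   \partial_{i} \; = \;
   \sigma_{i} \cap \bigcup_{\gamma \in J} \Xi_{\gamma}. $$
By excision, the group in question is
$H^{*}(\cK_{\Xi}, \bigcup_{\gamma} \cK_{\Xi_{\gamma}})$.
The cone $\Xi$ and all intersections of the $\Xi_{\gamma}$ contain
the destabilizing chamber $\sigma_{0}$. By Lemma~\ref{cones} and the
Mayer-Vietoris sequence, both $\cK_{\Xi}$ and
$\bigcup_{\gamma} \cK_{\Xi_{\gamma}}$ are acyclic. Hence the group
vanishes.
\end{proof}

\section{Proof of the results}\label{sec6}

We first prove cocompactness for proper actions.

\begin{proposition}\label{propercase}
Let $U \subset X$ be open and $N_{G}(A)$-invariant, and let $A$ act
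properly and cocompactly on $U$. Then $G$ acts cocompactly on $W(U)$.
\end{proposition}

\begin{proof}
If $\Phi$ is empty, then $G = MA$ and $W(U) = U$. So let
$\Phi \ne \emptyset$, and let $\theta$ generate $H^{d}(\Sph)$, where
$d := \dim \Sph \ge 1$. Denote by $\cZ \subset \cF$ the set of
functions having a zero. By~\ref{closed}, \ref{type}
and~\ref{global}, the projection $\pr_{1} \colon \cK \to \cZ$ is a
surjection of compact spaces with acyclic fibres. The Vietoris-Begle
theorem provides a class $\vartheta \in H^{d}(\cZ)$ such that
\begin{equation}\label{classes}
\pr_{2}^{*}\theta \; = \; \pr_{1}^{*}\vartheta
\end{equation}
holds on $\cK$. By continuity of \v{C}ech cohomology, $\vartheta$
extends to a compact neighbourhood $\cZ'$ of $\cZ$ in $\cF$, and
(\ref{classes}) remains true on a compact neighbourhood $\cK'$ of
$\cK$ in $\cZ' \times \Sph$.

Write $f_{x}$ for the function associated to $m_{x}$. We claim that
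every $x \in W(U)$ has a translate $y \in G \mal x$ with
$f_{y} \notin \cZ'$. Otherwise there is a continuous map
$$ \phi \colon \fp' \to \cZ', \qquad
   \eta \mapsto f_{\exp(\eta) \cdot x}. $$
For $0 \ne \xi \in \sigma_{0} \cap \fa'$ let $\xi^{*} \in \fa'$ be
given by
$\alpha_{i}(\xi^{*}) = \alpha_{i}(\xi)/(1 + \alpha_{i}(\xi))$, where
$\alpha_{i}$ runs through the simple roots. The same roots vanish on
$\xi$ and on $\xi^{*}$. Hence we obtain a continuous map
$$ \kappa \colon \fp' \setminus \{0\} \to \Sph, \qquad
   \Ad(k)\xi \mapsto k \mal [\xi^{*}]. $$
For $t > 0$, the elements $\Ad(k)\xi$ with
$\max \alpha_{i}(\xi) = t$ form a sphere $\Sigma_{t} \subset \fp'$,
and $\kappa$ maps $\Sigma_{t}$ homeomorphically onto $\Sph$.

Consider a sequence $\eta_{j} = \Ad(k_{j})\xi_{j}$ tending to
infinity. After passing to a subsequence, we have $k_{j} \to k$,
$\phi(\eta_{j}) \to f$ and $\kappa(\eta_{j}) \to v$, and $\xi_{j}$
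has some type $\tau \ne \fz$. The value $\alpha_{i}(\xi_{j}^{*})$
tends to $1$ precisely if $\alpha_{i}(\xi_{j}) \to \infty$. Therefore
$P(v) = kP_{\tau}k^{-1}$. Moreover,
$$ m_{\exp(\eta_{j}) \cdot x}(k_{j})
   \; = \; \mu(\exp(\xi_{j})k_{j}^{-1} \mal x)
   \; = \; \xi_{j} + m_{x}(k_{j}). $$
As $m_{x}$ is bounded on $K$, this sequence has type $\tau$, too.
Lemma~\ref{type} yields $(f,v) \in \cK$.

It follows that $(\phi,\kappa)$ maps $\Sigma_{t}$ into $\cK'$ for
large $t$. By~(\ref{classes}), we have
$\kappa^{*}\theta = \phi^{*}\vartheta$ in $H^{d}(\Sigma_{t})$. The
left hand side is a generator. The right hand side vanishes, because
$\phi$ is defined on the contractible space $\fp'$. This
contradiction proves the claim.

The closure of $\cF \setminus \cZ'$ is compact and consists of
functions without zeros. So these functions have a common positive
lower bound on $K$. Thus there is an $R$ such that every $G$-orbit in
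$W(U)$ contains a point $y$ with $\Vert m_{y}(k) \Vert < R$ for all
$k \in K$. By~\ref{generic}~(ii) for $\Xi = \fz$, the differences
$m_{y}(k) - m_{y}(1)$ are bounded independently of $y$ and $k$.
Translating $y$ by an element of the central subgroup $\exp(\fz)$, we
achieve $m_{y}(1) \in \fa'$. Then $|m_{y}(k)| \le R'$ holds for all
$k \in K$, where $R'$ does not depend on the orbit. In other words,
every $G$-orbit in $W(U)$ meets the compact set
$$ \bigcap_{k \in K} k \mal \{u \in U; \; |\mu(u)| \le R'\}. $$
By Proposition~\ref{openness}, this set is contained in $W(U)$.
\end{proof}

The general case is reduced to the proper one by adding a projective
factor. In the algebraic setting, such a reduction is used
in~\cite[Prop.~4.7]{Zh}.

\begin{lemma}\label{auxiliary}
Let $U \subset X$ be as in Theorem~\ref{maintheorem}. Then there are
a compact $G$-space $Y$, a point $y^{0} \in Y$ and an
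$N_{G}(A)$-invariant open set $U' \subset U \times Y$ such that
\begin{enumerate}
\item $U'$ contains $U \times G \mal y^{0}$,
\item $A$ acts properly and cocompactly on $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\fa \ne 0$. Fix a minimal parabolic subgroup
$B \supset A$. There are real $G$-modules $V_{1}, \ldots, V_{r}$,
diagonalizable over $A$, with $B$-stable lines
$\ell_{i} \subset V_{i}$ whose weights $\chi_{i}$ form a basis of
$\fa^{*}$. Indeed, for each maximal parabolic subgroup containing $B$
take the line in $\bigwedge \fg$ defined by its nilradical, and add
one dimensional representations of the direct factor $\exp(\fz)$.
Let $V := \bigoplus (V_{i} \oplus V_{i}^{*})$, and let $G$ act on
$V_{0} := \End(V)$ by left multiplication. Set
$$ Y \; := \; \PP(V_{0}) \times G \mal (\ell_{1}, \ldots, \ell_{r}),
   \qquad
   y^{0} \; := \; ([{\rm id}], \ell_{1}, \ldots, \ell_{r}). $$
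We represent $y \in Y$ by vectors $y_{i} \in V_{i}$. For positive
numbers $t_{0}, \ldots, t_{r}$, to be chosen below, define
$$ h_{y,i}(\xi) \; := \; \max_{\nu \in \supp(y_{i})} \nu(\xi),
   \qquad
   h_{y} \; := \; \sum_{i=0}^{r} t_{i}h_{y,i}. $$

For $\xi \ne 0$, the numbers $h_{y,i}(\xi)$ are not all zero. To see
this, take a minimal parabolic subgroup $B'$ with
$A \subset B' \subset P_{-\xi}$. By the Bruhat decomposition, there
are $b \in B'$ and $w \in N_{K}(A)$ with $y_{i} \in bw \mal \ell_{i}$
for all $i \ge 1$. Then $h_{y,i}(\xi) = (w\chi_{i})(\xi)$, and the
$w\chi_{i}$ form a basis of $\fa^{*}$.

Let $\iota \colon U \to E$ and $\fc(u)$ be as in Section~\ref{sec3}.
Consider the fan in $\fa$ cut out by the $\chi_{i}$, the weights of
$E$ and the differences of weights of each $V_{i}$. The functions
$h_{y,i}$ are linear on its members, and each $\fc(u)$ is a union of
members. Only finitely many functions $h_{y,i}$ occur. So, for
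generic $t_{0}, \ldots, t_{r}$, no $h_{y}$ vanishes on a ray of this
fan. Consequently, if $h_{y} \ge 0$ on $\fc(u)$, then $h_{y} > 0$ on
$\fc(u) \setminus \{0\}$. Define
$$ U' \; := \; \{(u,y) \in U \times Y; \;
   h_{y} \ge 0 \text{ on } \fc(u)\}. $$
This set is open, since supports can only grow near a given point. It
is $N_{G}(A)$-invariant by the description of $\fc(u)$ in terms of
orbits. For $y \in G \mal y^{0}$, the support of $y_{0}$ consists of
all weights of $V$, so that $h_{y,0} \ge \max |\chi_{i}|$. Hence (i)
holds if we choose $t_{0}$ large compared with the other $t_{i}$.

We turn to~(ii). Give each $V_{i}$ a Euclidean norm with orthogonal
weight spaces. For $(u,y) \in U \times Y$ consider the convex real
analytic function
$$ \Psi_{u,y}(\xi) \; := \; |\exp(\xi) \mal \iota(u)|^{2}
   + \sum_{i=0}^{r} t_{i}
     \log \frac{|\exp(\xi) \mal y_{i}|}{|y_{i}|} $$
on $\fa$. If $(u,y) \notin U'$, it is unbounded below and so has no
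critical point. If $(u,y) \in U'$, it tends to $+\infty$ along every
ray. Then it attains its minimum, and by analyticity it does so in
only one point $\xi(u,y)$. By convexity, this point depends
continuously on $(u,y)$. It changes by $-\eta$ if $(u,y)$ is
translated by $\exp(\eta)$. Thus $A$ acts properly on $U'$, and every
orbit meets
$$ C \; := \; \{(u,y) \in U \times Y; \; d\Psi_{u,y}(0) = 0\}
   \; \subset \; U'. $$

The set $C$ is closed in $U \times Y$, and $\iota$ is proper. So it
remains to show that $\iota$ is bounded on $C$. Write
$s_{\nu} := |\iota(u)_{\nu}|^{2}$ and $s := \sum s_{\nu}$. The
logarithmic terms of $\Psi_{u,y}$ have bounded derivatives. Hence
$\sum s_{\nu}\nu$ is bounded on $C$. Suppose that $s \to \infty$
along a sequence in $C$. We may assume $s_{\nu}/s \to p_{\nu}$. Then
$\sum p_{\nu} = 1$ and $\sum p_{\nu}\nu = 0$. The product of the
$s_{\nu}^{p_{\nu}}$ with $p_{\nu} > 0$ is therefore an $A$-invariant
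continuous function on $U$, and it tends to infinity along our
sequence. This contradicts the cocompactness of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Assertion~(i) follows from Proposition~\ref{openness} and the
compactness of $K$, and (ii) is Proposition~\ref{saturation}.

For~(iii), take $U' \subset X \times Y$ as in Lemma~\ref{auxiliary}.
By Proposition~\ref{propercase}, a compact set $C \subset W(U')$
meets all $G$-orbits of $W(U')$. The projection to $X$ maps $W(U')$
into $W(U)$, and by~\ref{auxiliary}~(i) it maps $W(U')$ onto $W(U)$.
So the image of $C$ is a compact subset of $W(U)$ meeting every
orbit.

For~(iv), let $C \subset W(U)$ be compact and $K$-invariant. If
$g = kak'$ with $k,k' \in K$ and $a \in A$, and $g \mal C$ meets $C$,
then $a \mal C$ meets $C$. This confines $a$, and hence $g$, to a
compact set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{analyticcase}]
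Let $\pi \colon U \to U \quot T$ be the quotient map. By the
holomorphic slice theorem~\cite{Sn}, the space $U \quot T$ is covered
by finitely many open sets $Q_{i}$ with the following property: there
is an equivariant closed embedding $\iota_{i}$ of $\pi^{-1}(Q_{i})$
into a saturated open subset of a $T$-module $E_{i}$. Choose a
partition of unity $\rho_{i}$ with compact supports
$Q_{i}' \subset Q_{i}$.

The image of $\pi^{-1}(Q_{i}')$ lies over a compact subset of
$E_{i} \quot T$, and so it is closed in $E_{i}$. Hence the maps
$(\rho_{i} \circ \pi)\iota_{i}$, extended by zero, are the components
of a proper equivariant map $U \to \bigoplus E_{i}$. Thus $U$ is
$A$-affine. The closed orbits over a compact subset of
$E_{i} \quot T$ meet a common open ball, because the Kempf-Ness set
is proper over the quotient, see~\cite{Sc}. Then all orbits over this
subset meet the ball. Since $T/A$ is compact, $A$ acts cocompactly on
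$U$. So Theorem~\ref{maintheorem} applies, and $W(U)$ is open.

Let $x \in W(U)$, and let $u \in U$ satisfy $\pi(u) = \pi(x)$. The
fibre of $\pi$ through $x$ contains a unique closed orbit. As for any
linear torus action, this orbit contains a limit
$z = \lim \exp(t\xi) \mal x$ with $\xi \in \fa$.
By~\ref{maintheorem}~(ii), we have $z \in W(U)$. Since $z$ lies in
the closure of $T \mal u$ and $W(U)$ is open, we obtain $u \in W(U)$.

Thus $W(U)$ is saturated in $U$, and so it has an analytic Hilbert
quotient by $T$. By the theorem of P.~Heinzner, L.~Migliorini and
M.~Polito~\cite{HMP}, a normal complex $G$-space has an analytic
Hilbert quotient by $G$ as soon as it has one by a maximal torus.
Hence $W(U) \quot G$ exists. It is compact
by~\ref{maintheorem}~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic}]
The existence of $z$ implies $\Phi \ne \emptyset$. Choose a net of
points $x \in W(U)$ converging to $z$ such that the functions $f_{x}$
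converge to some $f \in \cF$. We claim that
$$ f(g) > 0 \quad \Longleftrightarrow \quad g^{-1} \mal z \in U . $$
If $g^{-1} \mal z \in U$, then $m_{x}(g)$ converges, and $f(g) > 0$.
By assumption, this happens for some $g = g_{0}$. Conversely, let
$f(g) > 0$. Then there is an $R$ such that $g$ and $g_{0}$ are
eventually $(\fz,R)$-adapted for $m_{x}$. By~\ref{generic}~(ii), the
net $m_{x}(g)$ is eventually bounded. Since $\mu$ is proper, we
obtain $g^{-1} \mal z \in U$.

By the claim, $z$ and $f$ have the same destabilizing subgroups, so
that $\cK(z) = \cK(f)$. As $z$ does not lie in the open set $W(U)$,
the function $f$ has a zero. Lemma~\ref{closed} and
Proposition~\ref{global} give the first assertion.

If $G$ has compact centre, then $\fz = 0$. Let $Q \subset G$ be
nonempty, open and relatively compact. By~\ref{generic}~(i), there is
an $R$ such that $W(U)$ is contained in
$\b{Q} \mal \{u \in U; \; |\mu(u)| \le R\}$. This is a compact subset
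of $G \mal U$, and so it contains the boundary of $W(U)$.
\end{proof}

\end{document}
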